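\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{$h$-Functions, $F$-Thresholds and the Asymptotic Fr\"oberg Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal lower bound for $h_s(I,J)/e(I)$ in terms of the dimension, the number of generators of $J$ and the order of $J$ along $I$, for primary ideals of a Noetherian local ring of positive characteristic. For equigenerated ideals of a standard graded ring we also determine the optimal lower bounds for the increments of $h_s$ and for the $F$-threshold. In arbitrary local rings we strengthen the corresponding bounds of Ma and Zuo. The main ingredient is a proof that Fr\"oberg's conjecture holds to leading order, in every characteristic, for any fixed number of variables and of forms whose common degree tends to infinity. Applications include the best constant in the inequality between colength and multiplicity.

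\smallskip\noindent
\textsc{Keywords.} $h$-function, $F$-threshold, Hilbert--Kunz multiplicity, generic forms.

\noindent\textsc{MSC 2020.} 13A35, 13D40, 13H15.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert--Samuel multiplicity $e(I)$ and the Hilbert--Kunz multiplicity $e_{HK}(I)$ record the growth of the ordinary powers and of the Frobenius powers of an ideal. How far apart they can be depends on the number of generators of the ideal.

Let $(R,\m)$ be a Noetherian local ring of dimension $n\ge2$ and characteristic $p>0$, and let $I,J$ be $\m$-primary ideals. We write $\lambda$ for length, $\mu$ for the minimal number of generators and $q$ for a power of $p$. The two multiplicities are joined by the following function, introduced by Taylor and studied further by Meng and Mukhopadhyay \cite{MM}.

\begin{definition}[\cite{Tay}]
For $s>0$, set $h_s(I,J)=\lim_{q\to\infty}q^{-n}\lambda\bigl(R/(I^{\lceil sq\rceil}+J^{[q]})\bigr)$.
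\end{definition}

This function is continuous and nondecreasing in $s$. It equals $e_{HK}(J)$ once $s$ reaches the $F$-threshold $c^J(I)=\lim_q q^{-1}\max\{l:I^l\nsubseteq J^{[q]}\}$. We say that $J$ has \emph{order at least $v>0$ along $I$} if $J^{[q]}\subseteq I^{d_q}$ for integers $d_q$ with $d_q/q\to v$. If $J^M\subseteq I$, one can take $v=1/M$.

Let $\HH_s$ be the volume of $\{y\in[0,1]^n:\sum y_i\le s\}$. For an integer $r\ge1$ and $0<w<n$, put
$$\Psi_w(s)=\HH_s-r\HH_{s-w},$$
and let $\theta_w$ be the point where $\Psi_w$ is largest. Lower bounds of this shape for $e_{HK}$ and $h_s$ are due to Watanabe--Yoshida \cite{WY}, Aberbach--Enescu \cite{AE} and Miller--Taylor \cite{MT}. Ma and Zuo \cite[Theorem 3.7]{MZ} recently extended them to increments. They take $J^M\subseteq I$, $v=1/M$ and
\begin{equation}\label{eq-r}
r=\mu(I)+\mu((I+J)/I)-n\qquad\text{or}\qquad r=\mu((J+Q)/Q),
\end{equation}
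where $Q$ is a parameter ideal that is a reduction of $I$, and they prove
\begin{equation}\label{eq-MZ}
h_b(I,J)-h_a(I,J)\ge e(I)\bigl(\Psi_v(b)-\Psi_v(a)\bigr)\qquad(0<a<b\le v+n/2).
\end{equation}
They deduce that $c^J(I)\ge\theta_v$.

These estimates ignore the Koszul relations among the $r$ extra generators. The function that takes all of them into account is
$$F_{n,m}(s)=\frac1{(n-1)!}\sum_{i=0}^m(-1)^i\binom mi(s-i)_+^{n-1}\qquad(m\ge n).$$
Let $\tau_{n,m}$ be its first positive zero, and set
$$\Lambda_{n,m}(s)=\int_0^{\min\{s,\tau_{n,m}\}}F_{n,m}(t)\,dt,\qquad \gamma_{n,m}=\Lambda_{n,m}(\tau_{n,m}).$$
Our main result is the following.

\begin{theorem}\label{intro-main}\textup{(Theorems \ref{thm-value}, \ref{thm-graded}, \ref{thm-sharp})}
Suppose that $J$ is generated by $m$ elements and has order at least $v$ along $I$.
\begin{enumerate}
\item For every $s>0$ we have $h_s(I,J)\ge e(I)\,v^n\Lambda_{n,m}(s/v)$.
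\item Suppose that $R$ is a standard graded algebra over a field, localized at its homogeneous maximal ideal. Let $I$ and $J$ be generated by forms of degree $\delta'$ and $\delta$ respectively, and let $v=\delta/\delta'$. Then for all $0<a<b$,
$$h_b(I,J)-h_a(I,J)\ge e(I)\,v^n\bigl(\Lambda_{n,m}(b/v)-\Lambda_{n,m}(a/v)\bigr),\qquad c^J(I)\ge v\,\tau_{n,m}.$$
\item For every $n,m,p,v$, all these bounds are optimal, already in polynomial rings.
\end{enumerate}
\end{theorem}

Without a grading, part (i) allows us to replace $v$ in \eqref{eq-MZ} by a larger number.

\begin{theorem}\label{intro-local}\textup{(Theorem \ref{thm-local}, Lemma \ref{lem-compare})}
Let $J$ have order at least $v\in(0,1]$ along $I$, and let $r\ge1$ be as in \eqref{eq-r}. If $v\le w\le a<b\le w+n/2$ and $\Psi_w(a)\le\max\{\Psi_v(a),\,v^n\Lambda_{n,n+r}(a/v)\}$, then
$$h_b(I,J)-h_a(I,J)\ge e(I)\bigl(\Psi_w(b)-\Psi_w(a)\bigr).$$
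The choice $w=v$ gives \eqref{eq-MZ}. If $v=1$, $r\ge2$ and $2<a\le\tau_{n,n+r}$, some $w>1$ is allowed, and the bound is strictly stronger than \eqref{eq-MZ}.
\end{theorem}

For $F$-thresholds this gives the following.

\begin{theorem}\label{intro-threshold}\textup{(Theorem \ref{thm-threshold}, Corollary \ref{cor-large})}
Let $\mu(I)\le m=n+r$, with $r\ge1$. If $m=n+1$ or $m\ge2^{n-1}$, the bound $c^I(I)\ge\theta_1$ of \cite{MZ} is optimal. In all other cases, $c^I(I)\ge\theta_w>\theta_1$ for some $w>1$ depending only on $n$ and $m$. For fixed $r\ge2$ and $n\to\infty$,
$$c^I(I)\ge n/2-O(\sqrt{n\log n}),$$
whereas $\theta_1\le(\frac12-\varepsilon)n$ for an absolute constant $\varepsilon>0$.
\end{theorem}

Theorem \ref{intro-main} also shows that $\gamma_{n,m}$ is the best constant in $e_{HK}(I)\ge\gamma\, e(I)$ for $m$-generated ideals. For fixed $r\ge2$ it has order $n^{-r/2}$, while the earlier constant $\Psi_1(\theta_1)$ decays exponentially in $n$.

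Both the bounds and their optimality come from generic forms. Fr\"oberg \cite{Fro} conjectured that the quotient of a polynomial ring in $n$ variables by $m$ generic forms of degree $d$ has Hilbert series $(1-t^d)^m/(1-t)^n$, truncated at the first nonpositive coefficient. The coefficient of $t^j$ in this rational function is $d^{n-1}F_{n,m}(j/d)+O(d^{n-2})$.

\begin{theorem}\label{intro-froberg}\textup{(Theorem \ref{thm-generic}, Corollary \ref{cor-generic})}
Fix $m\ge n\ge2$ and an infinite field $k$ of any characteristic. Let $J_d\subset P=k[x_1,\dots,x_n]$ be generated by $m$ general forms of degree $d$. As $d\to\infty$,
$$\dim(P/J_d)_j=d^{n-1}F_{n,m}(j/d)+o(d^{n-1})\qquad\text{uniformly for }0\le j\le\tau_{n,m}d,$$
and the top degree of $P/J_d$ is $\tau_{n,m}d+o(d)$.
\end{theorem}

Fr\"oberg's conjecture is known for $n\le3$ \cite{Fro,Ani} and, in characteristic zero, for $m=n+1$ \cite{Sta}. Further cases are in \cite{Nen,BDL}. For $(n,m)=(4,6)$ and large $d$, Wang \cite{Wan} obtained the exact Hilbert function in characteristic zero for $j\le(\frac{11}5-\varepsilon)d$ and $j\ge(\frac{73}{32}+\varepsilon)d$. This leaves an interval around $\tau_{4,6}d\approx2.2407d$. The Fr\"oberg function was brought into tight closure theory by Brenner and Fischbacher-Weitz \cite{BF}, who gave inclusion bounds for generic ideals.

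\begin{remark}
We do not know whether the conclusions of Theorem \ref{intro-main}(ii) hold in every local ring. In particular, $c^I(I)\ge\tau_{n,m}$ remains open without a grading when $n+2\le m<2^{n-1}$. Theorem \ref{intro-froberg} does not give the lower order terms predicted by Fr\"oberg, and it does not treat unequal degrees.
\end{remark}

\section{Splines, ranks and annihilators}

\subsection{The functions $F_{n,m}$}
We allow $n=1$, with $F_{1,m}=(-1)^i\binom{m-1}i$ on $[i,i+1)$. For $1\le n\le m$, the function $F_{n,m}$ vanishes outside $[0,m]$, and
$$F_{n,m}'=F_{n-1,m}\quad(n\ge2),\qquad F_{n,m+1}(s)=F_{n,m}(s)-F_{n,m}(s-1).$$
The function $F_{n,n}$ is the derivative of $\HH_s$. Differentiating the symmetry of $F_{m,m}$ gives $F_{n,m}(m-s)=(-1)^{m-n}F_{n,m}(s)$.

Put $r=m-n$. By the next lemma, $F_{n,m}$ changes sign at exactly $r$ points. We denote them by $\tau_1<\dots<\tau_r$, and set $\tau_0=0$ and $\tau_{r+1}=m$. The $i$-th \emph{hump} $\varphi_i$ equals $(-1)^iF_{n,m}$ on $(\tau_i,\tau_{i+1})$ and is zero elsewhere. We put $\varphi_i=0$ for $i\notin[0,r]$. A bar denotes the same data for $(n-1,m)$.

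\begin{lemma}\label{lem-spline}
Let $m\ge n\ge2$.
\begin{enumerate}
\item $F_{n,m}$ has exactly $r$ zeros in $(0,m)$, all of them sign changes, and $\bar\tau_i\le\tau_i<\bar\tau_{i+1}<\tau_{i+1}$. Thus $\varphi_i'=\bar\varphi_i>0$ on $(\tau_i,\bar\tau_{i+1})$, and $\varphi_i$ is largest at $\bar\tau_{i+1}$.
\item $\log\varphi_i$ is strictly concave on $(\tau_i,\tau_{i+1})$.
\item The $i$-th hump of $F_{n,m+1}$ is
$$\psi_i(s)=\bigl(\varphi_i(s)-\varphi_i(s-1)\bigr)_++\bigl(\varphi_{i-1}(s-1)-\varphi_{i-1}(s)\bigr)_+ .$$
Moreover $\tau_{n,m+1}\le\tau_{n,m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By induction on $n$, $F_{n,m}$ is strictly monotone on each of the $r+2$ intervals $[\bar\tau_i,\bar\tau_{i+1}]$. Its only zeros in the first and the last are $0$ and $m$, and it has at most one zero in each of the others. Being the $r$-th derivative of $F_{m,m}$, it is orthogonal to all polynomials of degree less than $r$. Hence it changes sign at least $r$ times, and (i) follows.

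(ii) For $c\in\mathbb R$ put $G_n=F_{n-1,m}-cF_{n,m}$. The derivative of $G_2$ is the measure $\sum(-1)^i\binom mi\delta_i-cF_{1,m}$. It has sign $(-1)^i$ on $(i-1,i]$ if $c\ge0$, and on $[i,i+1)$ if $c\le0$, so it changes sign $m$ times. A compactly supported function has fewer sign changes than its derivative. Hence $G_n$ has at most $r+1$ sign changes.

On each of the $r+1$ intervals $(\tau_i,\tau_{i+1})$, the function $e^{-cs}\varphi_i$ is positive and vanishes at both ends. Its derivative therefore changes sign exactly once there, from positive to negative. As $c$ is arbitrary, $\varphi_i'/\varphi_i$ is nonincreasing. It is not constant on any interval, because $\varphi_i$ is piecewise polynomial and nowhere locally constant.

(iii) We use induction on $m$, and prove also that $\tau_{i+1}-\tau_i\ge1$. This is clear for $m=n$. By (ii) there is $\sigma_i\in[\tau_i+1,\tau_{i+1}]$ such that $\varphi_i(s)-\varphi_i(s-1)$ is nonnegative for $s\le\sigma_i$ and nonpositive for $s\ge\sigma_i$. Put $\sigma_{-1}=0$ and $\sigma_{r+1}=m+1$. Then $\sigma_{i-1}\le\tau_i<\tau_i+1\le\sigma_i$, and $\psi_i$ is supported in $[\sigma_{i-1},\sigma_i]$. Since $\sum(-1)^i\psi_i=F_{n,m+1}$, part (i) shows that $\sigma_0,\dots,\sigma_r$ are the zeros of $F_{n,m+1}$ in $(0,m+1)$. All assertions follow.
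\end{proof}

By (ii), the ratio $F_{n,n}(s)/F_{n,n}(s-w)$ decreases strictly on $(w,n)$, and it equals $1$ at $(n+w)/2$. So $\Psi_w$ increases strictly on $[0,\theta_w]$ and is nonincreasing afterwards, with $w<\theta_w\le(n+w)/2$; compare \cite[Lemma 3.9]{MZ}. Since $\HH_s$ is convex for $s\le n/2$ and strictly convex on $[0,n/2]$, the number $\theta_w$ increases strictly with $w$.

\begin{lemma}\label{lem-compare}
Let $m=n+r$, with $n\ge2$ and $r\ge1$. If $r=1$ or $m\ge2^{n-1}$, then $\theta_1=\tau_{n,m}$. Otherwise $\tau_{n,m}>2$, we have $\Psi_1(a)<\Lambda_{n,m}(a)$ for $2<a\le\tau_{n,m}$, and $\Psi_1(\theta_1)<\gamma_{n,m}$.
\end{lemma}

\begin{proof}
The identity $(1-t)^r-(1-rt)=t^2\sum_{l=0}^{r-2}(r-1-l)(1-t)^l$ gives
$$F_{n,m}(s)-\Psi_1'(s)=\sum_{l=0}^{r-2}(r-1-l)F_{n,n+l}(s-2).$$
This vanishes if $r=1$ or $s\le2$. For $r\ge2$ it is positive on $(2,\tau_{n,m}]$, by Lemma \ref{lem-spline}(iii). On $[1,2]$ we have $(n-1)!F_{n,m}(s)=s^{n-1}-m(s-1)^{n-1}$, so $\tau_{n,m}>2$ exactly when $m<2^{n-1}$. In the last case of the lemma we get $\Psi_1'(\tau_{n,m})<0$. Hence $\theta_1<\tau_{n,m}$ and $\Psi_1(\theta_1)\le\Lambda_{n,m}(\theta_1)<\gamma_{n,m}$.
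\end{proof}

\subsection{The rank of a generic form}
In the rest of this section, $P=K[x_1,\dots,x_n]$ for a field $K$, $\m$ is its homogeneous maximal ideal, and $x=x_n$.

The next proposition says that, up to a small error, a generic form has a kernel only when some submodule shrinks. The submodules $V_l$ in the proof are modelled on Wong sequences \cite{IKQS}, which are also used to approximate ranks in \cite{BJP}. For an arbitrary space of matrices the corresponding statement is false. Here the module structure removes the obstruction, through the following lemma.

\begin{lemma}\label{lem-tensor}
Let $T=(\m^d)^{\otimes l}$, the tensor product being taken over $P$. Then $x^{nl}T$ lies in the submodule generated by the elements $g^{\otimes l}$, where $g$ is a monomial of degree $d$.
\end{lemma}

\begin{proof}
Consider $u\cdot(g_1\otimes\dots\otimes g_l)$, where the $g_i$ are monomials of degree $d$ and $u$ is a monomial of positive degree. This element is unchanged if a variable of $u$ is exchanged with a variable of some $g_i$. Such exchanges generate all permutations of the letters, so the element depends only on the product $ug_1\cdots g_l$. If this product is $x_1^{\beta_1}\cdots x_n^{\beta_n}$ and has degree $ld+nl$, then $\sum\lfloor\beta_i/l\rfloor\ge d$. So it is divisible by $g^l$ for some monomial $g$ of degree $d$.
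\end{proof}

\begin{proposition}\label{prop-rank}
Let $M$ be a graded $P$-module of finite length and $f\in P_d$. Assume that, for every $j$ and every monomial $g$ of degree $d$, the rank of $f-tg$ on $M_j\otimes K(t)$ equals the rank of $f$ on $M_j$. Put $D=\max_j\dim M_j$ and $\kappa=\max_j\dim(0:_Mx)_j$.

For each $N\ge1$ there is a constant $E$, depending only on $n$ and $N$, with the following property. For every $j$ there are $j'\in[j,j+E]$ and a graded submodule $W\subseteq M$ such that
$$\dim(0:_Mf)_j\le\dim W_{j'}-\dim W_{j'+d}+D/N+2E\kappa .$$
\end{proposition}

\begin{proof}
Let $g$ be a monomial of degree $d$ and $v_0,\dots,v_l\in M_j$. We first note that
\begin{equation}\label{eq-pencil}
fv_0=0,\quad fv_i=gv_{i-1}\ \ (1\le i\le l)\qquad\Longrightarrow\qquad gv_l\in fM.
\end{equation}
Indeed, by hypothesis the cokernel of $f-tg:M_j[[t]]\to M_{j+d}[[t]]$ is free over $K[[t]]$. Since $(f-tg)\sum v_it^i=-t^{l+1}gv_l$, the element $gv_l$ lies in the image of $f-tg$. Now set $t=0$.

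Put $V_{-1}=0$, $V_0=0:_Mf$, $T_l=(\m^d)^{\otimes l}\otimes_PV_0$ and $e_l=nl(l+1)/2$. We construct graded submodules $V_0\subseteq V_1\subseteq\cdots$ of $M$ and homogeneous $P$-linear surjections $\pi_l:T_l\to V_l/V_{l-1}$, with $\pi_0$ the identity, such that for $l\ge1$:
\begin{itemize}
\item[$(*_l)$] if $g\in\m^d$ and $z\in V_{l-1}$ represents $\pi_{l-1}(y)$, then some representative $z'\in V_l$ of $\pi_l(g\otimes y)$ satisfies $fz'=x^{e_l}gz$.
\end{itemize}
As $\pi_{l-1}$ is surjective, $(*_l)$ implies
\begin{equation}\label{eq-wong}
x^{e_l}\m^dV_{l-1}\subseteq fV_l ,
\end{equation}
which is trivially true for $l=0$.

Suppose the construction is done up to $l$. By \eqref{eq-wong} there is a well-defined linear map
$$\chi:T_{l+1}\to M/fV_l,\qquad g\otimes y\mapsto x^{e_l}gz,$$
where $z$ represents $\pi_l(y)$. Let $g$ be a monomial of degree $d$ and let $z_0\in V_0$ be homogeneous. By $(*_1),\dots,(*_l)$ there are homogeneous representatives $z_i$ of $\pi_i(g^{\otimes i}\otimes z_0)$ with $fz_i=x^{e_i}gz_{i-1}$. Applying \eqref{eq-pencil} to $v_i=x^{e_{i+1}+\dots+e_l}z_i$ gives $gz_l\in fM$. Thus $\chi(g^{\otimes(l+1)}\otimes z_0)\in fM/fV_l$.

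By Lemma \ref{lem-tensor}, the map $x^{n(l+1)}\chi$ takes values in $fM/fV_l$. Since $V_l\supseteq0:_Mf$, multiplication by $f$ identifies this module with $M/V_l$. Let $\pi_{l+1}$ be the resulting map $T_{l+1}\to M/V_l$, and let $V_{l+1}/V_l$ be its image. The equation in $(*_{l+1})$ then holds modulo $fV_l$, and it becomes exact after changing $z'$ by an element of $V_l$. This completes the construction.

Put $E=e_1+\dots+e_N$ and $j_l=j+e_1+\dots+e_l$. The $N$ differences $\dim(V_{l+1})_{j_{l+1}}-\dim(V_l)_{j_l}$, $0\le l<N$, have sum at most $D$. Choose $l$ for which the difference is at most $D/N$. Put $j'=j_l$, and let $W$ be the submodule generated by $(V_l)_{j'}$. Multiplication by $x^e$ lowers the dimension of a subspace of a graded piece of $M$ by at most $e\kappa$. So \eqref{eq-wong} gives
\begin{align*}
\dim W_{j'+d}&\le E\kappa+\dim(V_{l+1})_{j_{l+1}}-\dim(V_0)_{j_{l+1}}\\
&\le E\kappa+\dim W_{j'}+D/N-\dim(V_0)_j+E\kappa.\qedhere
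\end{align*}
\end{proof}

\subsection{Annihilators of small degree}
Fix a ground field $k\subseteq K$. Forms $f_1,\dots,f_m\in P_d$ are called \emph{generic} if their coefficients are algebraically independent over $k$. The next two lemmas show that a graded piece of the generic quotient cannot stay small without vanishing soon afterwards.

\begin{lemma}\label{lem-ann}
Let $C$ be a finitely generated graded $P$-module with $\dim C_{l+\delta}<\dim P_\delta$. Then a nonzero form of degree $2\delta$ annihilates $C_l$.
\end{lemma}

\begin{proof}
Let $c_i$ be a basis of $C_l$ and put $c=\sum t_ic_i$, with indeterminates $t_i$. By hypothesis $uc=0$ for some nonzero $u\in P_\delta\otimes K[t]$. Differentiating gives $uc_i+(\partial u/\partial t_i)c=0$, and multiplying by $u$ gives $u^2c_i=0$. Take a nonzero coefficient of $u^2$, viewed as a polynomial in $t$.
\end{proof}

The proof of the second lemma moves the parameters, in the spirit of \cite{EKL}.

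\begin{lemma}\label{lem-move}
Let $J=(f_1,\dots,f_m)$ be generated by $m\ge n$ generic forms of degree $d$. If $u\m^l\subseteq J$ for a nonzero form $u$ of degree $\delta\ge1$, then $\m^{l+2n\delta}\subseteq J$.
\end{lemma}

\begin{proof}
By linear algebra we may take $u$ to be defined over the field generated over $k$ by the coefficients of the $f_a$. After clearing denominators, $uP_l\subseteq J$ becomes a system of polynomial identities in these coefficients. Hence, for every $k$-algebra $B$ and all forms $G_1,\dots,G_m\in B[x_1,\dots,x_n]_d$, specialization gives a form $u_G$ of degree $\delta$ with
\begin{equation}\label{eq-uG}
u_G\cdot B[x_1,\dots,x_n]_l\subseteq(G_1,\dots,G_m).
\end{equation}
This is compatible with homomorphisms in $B$, and $u_f=u$.

We may now assume that $K$ is algebraically closed. It suffices to find, for each $z\in K^n\setminus\{0\}$, a form of degree at most $2\delta$ in $J:\m^l$ that is nonzero at $z$. For then $J:\m^l$ contains a regular sequence of $n$ forms of degree $2\delta$, and so contains $\m^{2n\delta}$.

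Choose a basis $y_1,\dots,y_n$ of $P_1$ with $y_1(z)=1$ and $y_i(z)=0$ for $i\ge2$. Choose $z'$ with $y_1(z')=0$ and $u(z+z')\ne0$. The $f_a$ have no common zero, so we may assume $f_1(z)\neq0$. Then $P_d=Kf_1+(y_2,\dots,y_n)P_{d-1}$.

Let $B=K[\xi_1,\dots,\xi_n]$. Let $\sigma$ be the automorphism of $B\otimes P$ induced by the linear map $X\mapsto X+\xi_1y_1(X)z'$. We can write
$$\sigma f_a=f_a+\xi_1\Bigl(\beta_af_1+\sum_{i\ge2}y_ic_{a,i}\Bigr),\qquad\beta_a\in B,\quad c_{a,i}\in B\otimes P_{d-1}.$$
Define $G_a$ by $\sigma G_a=\sigma f_a-\sum_{i\ge2}\xi_iy_1c_{a,i}$. Then $G_a\equiv f_a$ modulo $(\xi_2,\dots,\xi_n)$, and
$$\sigma G_a=f_a+\xi_1\beta_af_1+\sum_{i\ge2}(\xi_1y_i-\xi_iy_1)c_{a,i}.$$
The $P$-algebra map $B\otimes P\to P[\zeta]$ given by $\xi_i\mapsto\zeta y_i$ sends each $\sigma G_a$ into $J[\zeta]$. It sends $\sigma u_G$ to a polynomial $\sum\zeta^\nu u_\nu$ with $u_\nu\in P_{\delta+\nu}$. Applying $\sigma$ and then this map to \eqref{eq-uG} shows that $u_\nu\in J:\m^l$ for all $\nu$.

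Evaluating at $z$ gives $\xi_1=\zeta$ and $\xi_i=0$ for $i\ge2$. Therefore $\sum\zeta^\nu u_\nu(z)=u(z+\zeta z')$. This is a nonzero polynomial of degree at most $\delta$, so $u_\nu(z)\ne0$ for some $\nu\le\delta$.
\end{proof}

\section{Koszul homology of generic forms}

We consider sequences $M=(M^{(d)})_{d\ge1}$, where $M^{(d)}$ is a graded module of finite length over $K_d[x_1,\dots,x_n]$ and $K_d\supseteq k$ is a field. The index $d$ is suppressed. The notation $j\sim sd$ means a sequence of integers with $j/d\to s$.

\begin{definition}
The sequence $M$ has \emph{density} $\varphi$ if $d^{1-n}\dim M_j\to\varphi(s)$ whenever $j\sim sd$. For $n=1$ we require this only for $s\notin\mathbb Z$. It is \emph{balanced} on an interval where $\varphi>0$ if
$$\liminf_{d\to\infty}\ d^{1-n}\Bigl(\frac{\dim W_{j'}}{\varphi(s')}-\frac{\dim W_j}{\varphi(s)}\Bigr)\ge0$$
for all $s<s'$ in the interval, all $j\sim sd$ and $j'\sim s'd$, and every sequence of graded submodules $W\subseteq M$.
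\end{definition}

This is an asymptotic version of the normalized matching property of ranked posets. Step 2 below adapts the proof of the product theorem of Harper \cite{Har} and Hsieh--Kleitman \cite{HK}. Its analytic part is Efron's monotonicity theorem \cite{Efr}.

For generic forms $f=(f_1,\dots,f_m)$ of degree $d$, let $H_i(f)$ be the Koszul homology on $P=K_d[x_1,\dots,x_n]$. The first $n$ forms are a regular sequence, so $H_i(f)$ is the Koszul homology of the other $r=m-n$ forms on the Gorenstein ring $P/(f_1,\dots,f_n)$. Hence $H_i(f)$ vanishes for $i>r$ and in degrees above $md$, and its graded pieces have dimension $O(d^{n-1})$. Gorenstein duality gives an isomorphism of $P$-modules
\begin{equation}\label{eq-dual}
\operatorname{Hom}_{K_d}(H_i(f),K_d)\cong H_{r-i}(f),
\end{equation}
which pairs degree $j$ with degree $md-n-j$.

\begin{theorem}\label{thm-generic}
Let $m\ge n\ge1$. For any fields $K_d\supseteq k$ and any generic forms $f$ over them, $H_i(f)$ has density $\varphi_i$ and is balanced on $(\tau_i,\tau_{i+1})$, for $0\le i\le r$.
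\end{theorem}

\begin{proof}
If $n=1$, then $H_i(f)$ is a direct sum of $\binom{m-1}i$ copies of $(K_d[x]/(x^d))(-id)$, and both assertions are clear.

Let $n\ge2$. We assume the theorem for $(n-1,m)$ and, if $m>n$, for $(n,m-1)$. Put $x=x_n$. The restriction $\bar f$ of $f$ to $x=0$ is generic, and there is an exact sequence of $P$-modules
\begin{equation}\label{eq-restrict}
H_{i+1}(\bar f)\to H_i(f)(-1)\xrightarrow{\ x\ }H_i(f)\to H_i(\bar f).
\end{equation}

\emph{Step 1: the densities.}
If $m=n$, they are read off from the Hilbert series $(1-t^d)^n/(1-t)^n$. Let $m>n$, put $f'=(f_1,\dots,f_{m-1})$ and $M=H_i(f')$, and let $\varphi$ be the density of $M$. We claim that
\begin{equation}\label{eq-kernel}
d^{1-n}\dim(0:_Mf_m)_j\longrightarrow\bigl(\varphi(s)-\varphi(s+1)\bigr)_+\qquad\text{for }j\sim sd.
\end{equation}
Counting dimensions shows that the lower limit is at least the right side. It also proves the claim if $\varphi(s)\varphi(s+1)=0$. So assume that $\varphi(s)$ and $\varphi(s+1)$ are positive.

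The module $M$ is defined over a subfield over which the coefficients of $f_m$ are algebraically independent. Hence no form of degree $d$ has larger rank on $M_j$ than $f_m$, over any extension field, and Proposition \ref{prop-rank} applies. We have $D=O(d^{n-1})$, and $\kappa=O(d^{n-2})$ by \eqref{eq-restrict} for $f'$. Fix $N$ and take $j'$ and $W$ as in that proposition. Then $j'\sim sd$. Since $M$ is balanced,
$$\dim W_{j'}-\dim W_{j'+d}\le\Bigl(1-\frac{\varphi(s+1)}{\varphi(s)}\Bigr)\dim W_{j'}+o(d^{n-1})\le\bigl(\varphi(s)-\varphi(s+1)\bigr)_+d^{n-1}+o(d^{n-1}).$$
Letting $d\to\infty$ and then $N\to\infty$ proves \eqref{eq-kernel}.

It follows that $M/f_mM$ has density $(\varphi(s)-\varphi(s-1))_+$. The exact sequence
$$0\to H_i(f')/f_mH_i(f')\to H_i(f)\to(0:_{H_{i-1}(f')}f_m)(-d)\to0$$
and Lemma \ref{lem-spline}(iii) now give the density of $H_i(f)$.

\emph{Step 2: the increasing part of a hump.}
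Write $H=H_i(f)$ and $\varphi=\varphi_i$, and let $W\subseteq H$ be graded submodules. For $\nu\ge0$, let $U^\nu$ be the image of $W:_Hx^\nu$ in $H/xH$. By \eqref{eq-restrict}, the $U^\nu$ form an increasing chain of submodules of $H_i(\bar f)$. Put $U^\nu=0$ for $\nu<0$.

Let $O^\nu$ be the image of $0:_Hx^\nu$ in $H/xH$. Multiplication by $x^\nu$ identifies $U^\nu/O^\nu$ with $(W\cap x^\nu H)/(W\cap x^{\nu+1}H)$. So $\dim W_j=\sum_{l\le j}(\dim U^{j-l}_l-\dim O^{j-l}_l)$. We also have
\begin{equation}\label{eq-telescope}
\dim H_j=\sum_{l\le j}\dim(H/xH)_l-\sum_{l<j}\dim(0:_Hx)_l .
\end{equation}
Comparing this with the case $W=H$ determines $\sum_l\dim O_l^{j-l}$, and we obtain
\begin{equation}\label{eq-W}
\dim W_j=\sum_{l\le j}\dim U^{j-l}_l-\sum_{l<j}\dim(0:_Hx)_l .
\end{equation}

Let $\tau_i<s\le\bar\tau_{i+1}$ and $j\sim sd$. The last sum in \eqref{eq-W} is $o(d^{n-1})$, by \eqref{eq-restrict} and bounded convergence, because $\bar\varphi_{i+1}$ vanishes to the left of $\bar\tau_{i+1}$. Since $\varphi(\tau_i)=0$, equation \eqref{eq-telescope} then shows that the terms with $l\le\tau_id$ in the first sum also contribute $o(d^{n-1})$. Hence
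$$d^{1-n}\dim W_j=\int_{\tau_i}^su_d(a,j)\,da+o(1),\qquad u_d(a,j)=d^{2-n}\dim U^{j-\lfloor ad\rfloor}_{\lfloor ad\rfloor},$$
and the functions $u_d$ are uniformly bounded.

For $0<t<1$, define $\alpha_s(t)\in(\tau_i,s)$ by $\varphi(\alpha_s(t))=t\varphi(s)$. As $\varphi'=\bar\varphi_i$ on this interval, the substitution $a=\alpha_s(t)$ gives
\begin{equation}\label{eq-quantile}
\frac{d^{1-n}\dim W_j}{\varphi(s)}=\int_0^1\frac{u_d(\alpha_s(t),j)}{\bar\varphi_i(\alpha_s(t))}\,dt+o(1).
\end{equation}
The same substitution shows that $1/\bar\varphi_i(\alpha_s(t))$ is integrable on $(0,1)$.

Now let $s<s'\le\bar\tau_{i+1}$ and $j'\sim s'd$. Fix $t$ and put $a=\alpha_s(t)$, $a'=\alpha_{s'}(t)$. Then $a<a'$, and both lie in $(\bar\tau_i,\bar\tau_{i+1})$. The positive, strictly decreasing function $\varphi'/\varphi$ has the same integral $-\log t$ over $[a,s]$ and over $[a',s']$. Therefore $s-a<s'-a'$, and $U^{j-\lfloor ad\rfloor}\subseteq U^{j'-\lfloor a'd\rfloor}$ for large $d$. Since $H_i(\bar f)$ is balanced, we get
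$$\liminf_{d\to\infty}\Bigl(\frac{u_d(a',j')}{\bar\varphi_i(a')}-\frac{u_d(a,j)}{\bar\varphi_i(a)}\Bigr)\ge0 .$$
By \eqref{eq-quantile} and Fatou's lemma, $H$ is balanced on $(\tau_i,\bar\tau_{i+1}]$.

\emph{Step 3: the decreasing part.}
Under \eqref{eq-dual}, the annihilator $W^\perp$ of $W$ is a submodule of $H_{r-i}(f)$, and $\dim W^\perp_{md-n-j}=\dim H_j-\dim W_j$. Also $\varphi_{r-i}(m-s)=\varphi_i(s)$. Applying Step 2 to $W^\perp$ shows that $H$ is balanced on $[\bar\tau_{i+1},\tau_{i+1})$. The two intervals share the point $\bar\tau_{i+1}$, so $H$ is balanced on their union.
\end{proof}

If $k$ is infinite, the Hilbert functions of the modules $H_i(f)$ are attained on a nonempty Zariski open set of tuples of forms over $k$. Indeed, only finitely many ranks are involved for each $d$. We call such forms \emph{general}.

\begin{corollary}\label{cor-generic}
Theorem \ref{intro-froberg} holds.
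\end{corollary}

\begin{proof}
The statement about the Hilbert function is the case $i=0$ of Theorem \ref{thm-generic}. It is uniform because the sequence $j\sim sd$ is arbitrary. It also shows that the top degree is at least $\tau_{n,m}d-o(d)$.

For the upper bound we may work with generic forms. Fix $\varepsilon>0$, and put $l=\lceil\tau_{n,m}d\rceil$ and $\delta=\lceil\varepsilon d\rceil$. Then $\dim(P/J_d)_{l+\delta}=o(d^{n-1})$, which is less than $\dim P_\delta$ for large $d$. Lemmas \ref{lem-ann} and \ref{lem-move} give $\m^{l+4n\delta}\subseteq J_d$. As $\varepsilon$ is arbitrary, the result follows.
\end{proof}

\section{Lower bounds for $h$-functions and their increments}

We pass from general forms to arbitrary elements by comparing ranks. Such comparisons are standard in the study of Fr\"oberg's conjecture; see \cite{Fro,Iar}.

\begin{lemma}\label{lem-semi}
Let $C_2\to C_1\to C_0$ be a complex of finite-dimensional vector spaces over an infinite field, whose differentials $\partial_i(g)$ depend linearly on a vector $g$. Then for all $g,g'$,
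$$\dim H_0(g)\ge\dim H_0(g')-\dim H_1(g').$$
\end{lemma}

\begin{proof}
At a general point $g''$ of the line through $g$ and $g'$, we have $\rk\partial_1(g'')\ge\rk\partial_1(g)$ and $\rk\partial_2(g'')\ge\rk\partial_2(g')$. Hence $\rk\partial_1(g)\le\dim C_1-\rk\partial_2(g')$, which is the assertion.
\end{proof}

In the local case we use the reductions of \cite[Lemmas 3.2 and 3.3]{MZ}. After a faithfully flat extension that preserves all our invariants, $R$ is complete with an infinite coefficient field $k$, and $I$ has a reduction $Q=(x_1,\dots,x_n)$. The ring $R$ is finite over $A=k[[x_1,\dots,x_n]]$, of rank $\rho=e(I)$. So it contains a free submodule $A^\rho$ with $\dim R/A^\rho<n$. Let $\n$ be the maximal ideal of $A$.

We have $h_s(I,J)=h_s(Q,J)$, and the order of $J$ along $I$ is also its order along $Q$. For $j=O(q)$, the map
\begin{equation}\label{eq-free}
A^\rho/\n^jA^\rho\longrightarrow R/Q^j
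\end{equation}
has cokernel of length $O(q^{n-1})$. Its source and target both have length $\rho j^n/n!+O(q^{n-1})$, so its kernel also has length $O(q^{n-1})$. Reducing modulo $x_1^q,\dots,x_n^q$ gives the known formula $h_s(Q,Q)=\rho\HH_s$.

\begin{theorem}\label{thm-value}
If $J$ is generated by $m$ elements and has order at least $v$ along $I$, then $h_s(I,J)\ge e(I)v^n\Lambda_{n,m}(s/v)$ for every $s>0$.
\end{theorem}

\begin{proof}
By monotonicity we may assume $s\le v\tau_{n,m}$. Put $j=\lceil sq\rceil$, and choose $d$ with $d/q\to v$ and $J^{[q]}\subseteq Q^d$. For $g\in(Q^d)^{\oplus m}$, consider the Koszul complex of $g$ with terms
$$C_i=\textstyle\bigwedge^ik^m\otimes_kR/Q^{j-id},$$
where $Q^l=R$ for $l\le0$. If $g$ consists of the $q$-th powers of the generators of $J$, then $H_0(g)=R/(Q^j+J^{[q]})$.

Let $g'$ consist of general forms of degree $d$ in $x_1,\dots,x_n$. The analogous complex of $g'$ over $A$ is the part of degree less than $j$ of the graded Koszul complex of $g'$ on $k[x_1,\dots,x_n]$. By \eqref{eq-free} and Theorem \ref{thm-generic},
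$$\lambda(H_i(g'))=\rho\,d^n\int_0^{s/v}\varphi_i(t)\,dt+o(q^n).$$
The integral equals $\Lambda_{n,m}(s/v)$ for $i=0$ and vanishes for $i=1$. Apply Lemma \ref{lem-semi} and divide by $q^n$.
\end{proof}

In a graded ring the same argument applies in each degree separately.

\begin{theorem}\label{thm-graded}
Let $R$ be a standard graded algebra of dimension $n\ge2$ over a field of characteristic $p>0$. Let $I,J$ be primary to the homogeneous maximal ideal $\m$. Suppose that $I$ is generated by forms of degree $\delta'$ and $J$ by $m$ forms of degree $\delta$, and put $v=\delta/\delta'$. Then for $0<a<b$,
$$h_b(I,J)-h_a(I,J)\ge e(I)v^n\bigl(\Lambda_{n,m}(b/v)-\Lambda_{n,m}(a/v)\bigr).$$
In particular, $c^J(I)\ge v\tau_{n,m}$.
\end{theorem}

\begin{proof}
We may assume that the field is infinite, and choose a Noether normalization $P\subseteq R$ generated by linear forms. Then $R$ contains a graded free $P$-module of rank $\rho=e(\m)$, and the graded pieces of the quotient have dimension $O(j^{n-2})$.

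Put $d=\delta q$, and let $j/q\to\sigma<\delta\tau_{n,m}$. Apply Lemma \ref{lem-semi} to the degree $j$ part of the Koszul complex on $R$. Take for $g$ the $q$-th powers of the generators of $J$, and for $g'$ general forms in $P_d$. By Theorem \ref{thm-generic},
$$\liminf_{q\to\infty}\ q^{1-n}\dim(R/J^{[q]})_j\ge\rho\,\delta^{n-1}F_{n,m}(\sigma/\delta).$$
Since $I$ is a reduction of $\m^{\delta'}$, we have $e(I)v^n=\rho\delta^n$ and
$$h_b(I,J)-h_a(I,J)=\lim_{q\to\infty}q^{-n}\sum_{a\delta'q\le j<b\delta'q}\dim(R/J^{[q]})_j .$$
Fatou's lemma gives the inequality. It shows that $h_s(I,J)$ is strictly increasing on $(0,v\tau_{n,m})$, which gives the last assertion.
\end{proof}

\begin{theorem}\label{thm-sharp}
Let $k$ be an infinite field of characteristic $p>0$, and let $J_d\subset P=k[x_1,\dots,x_n]$ be generated by $m\ge n$ general forms of degree $d$. Let $I_d=\m^{d'}$, where $d/d'\to v$. Then, as $d\to\infty$,
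$$\frac{h_s(I_d,J_d)}{e(I_d)}\to v^n\Lambda_{n,m}(s/v),\qquad \frac{e_{HK}(J_d)}{e(I_d)}\to v^n\gamma_{n,m},\qquad c^{J_d}(I_d)\to v\tau_{n,m}.$$
For $v=1$ the same holds with $I_d=J_d$.
\end{theorem}

\begin{proof}
Let $H(t)$ be the Hilbert series of $P/J_d$ and $T$ its degree. Since Frobenius is flat on $P$, the Hilbert series of $P/J_d^{[q]}$ is $H(t^q)(1-t^q)^n/(1-t)^n$. Therefore
$$h_s(I_d,J_d)=\sum_j\dim(P/J_d)_j\,\HH_{sd'-j},\qquad e_{HK}(J_d)=H(1),\qquad c^{J_d}(I_d)=\frac{T+n}{d'}.$$
Now $\HH_y=0$ for $y\le0$, $\HH_y=1$ for $y\ge n$, and $e(I_d)=d'^n$. So the limits follow from Corollary \ref{cor-generic}. For the last assertion, note that $J_d$ is a reduction of $\m^d$.
\end{proof}

Choosing $d/d'\ge v$ proves Theorem \ref{intro-main}(iii).

We turn to increments in an arbitrary local ring. We follow the kernel argument of \cite[Theorem 3.7]{MZ}, with a sharper growth estimate in place of \cite[Lemma 3.6]{MZ}.

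Let $a_i$ be the number of monomials of degree $i$ outside $\n^{[q]}$. These monomials form a product of chains. By \cite{Har,HK}, the sequence $(a_i)$ is log-concave and the normalized matching property holds. That is, if a set of these monomials makes up a proportion $u$ of degree $i<n(q-1)$, then its multiples make up a proportion at least $u$ of degree $i+1$.

\begin{lemma}\label{lem-iso}
Let $Z\subseteq A^t$ be a submodule containing $\n^{[q]}A^t$, and let $l,\nu\ge0$. If $\lambda(A^t/Z)\le t\sum_{i<l}a_i$, then $\lambda\bigl(A^t/(\n^\nu Z+\n^{[q]}A^t)\bigr)\le t\sum_{i<l+\nu}a_i$.
\end{lemma}

\begin{proof}
Passing to an initial submodule, we may assume that $Z$ is monomial. Let $tu_ia_i$ be the number of monomials of degree $i$ outside $Z$, with $0\le u_i\le1$. By normalized matching, the length to be estimated is at most $t(\sum_{i<\nu}a_i+\sum_iu_ia_{i+\nu})$.

There is nothing to prove if $a_l=0$. Otherwise put $c=a_{l+\nu}/a_l$. Log-concavity and the hypothesis give
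$$\sum_{i\ge l}u_ia_{i+\nu}\le c\sum_{i\ge l}u_ia_i\le c\sum_{i<l}(1-u_i)a_i\le\sum_{i<l}(1-u_i)a_{i+\nu}.$$
Thus $\sum_iu_ia_{i+\nu}\le\sum_{i<l}a_{i+\nu}$, as required.
\end{proof}

\begin{proposition}\label{prop-propagate}
Let $J'=Q+(y_1,\dots,y_r)$ be a proper ideal, and let $0<w\le a<b\le w+n/2$. If $h_a(Q,J')\ge\rho\Psi_w(a)$, then
$$h_b(Q,J')-h_a(Q,J')\ge\rho\bigl(\Psi_w(b)-\Psi_w(a)\bigr).$$
If $J'$ has order at least $w$ along $Q$, the hypothesis on $h_a$ always holds.
\end{proposition}

\begin{proof}
Put $\iota(s)=\HH_s-h_s(Q,J')/\rho\ge0$ and
$$Z_j=\Bigl\{(z_1,\dots,z_r)\in(A^\rho)^r:\ \sum y_i^qz_i\in Q^{[q]}+Q^j\Bigr\}.$$
Then $Z_j\supseteq\n^{[q]}A^{\rho r}$ and $\n^\nu Z_j\subseteq Z_{j+\nu}$. The module $A^{\rho r}/Z_j$ embeds in $(J'^{[q]}+Q^j)/(Q^{[q]}+Q^j)$. The cokernel is a quotient of $(R/A^\rho)^r$ killed by $\n^j$, so it has length $O(j^{n-1})$. Hence
$$q^{-n}\lambda\bigl(A^{\rho r}/Z_{\lceil sq\rceil}\bigr)\longrightarrow\rho\,\iota(s).$$
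If $J'^{[q]}\subseteq Q^d$, then $Z_j\supseteq\n^{j-d}A^{\rho r}$. When $d/q\to w$, this gives $\iota(a)\le r\HH_{a-w}$, which is the last assertion.

Now assume $\iota(a)\le r\HH_{a-w}$, and write $\iota(a)=r\HH_y$ with $0\le y\le a-w$. For $y'>y$ and large $q$, Lemma \ref{lem-iso} applies to $Z_{\lceil aq\rceil}$ with $l=\lceil y'q\rceil$ and $\nu=\lceil bq\rceil-\lceil aq\rceil$. Letting $q\to\infty$ and then $y'\to y$ gives $\iota(b)\le r\HH_{y+b-a}$. Since $\HH_s$ is convex for $s\le n/2$,
$$\iota(b)-\iota(a)\le r(\HH_{y+b-a}-\HH_y)\le r(\HH_{b-w}-\HH_{a-w}).\qedhere$$
\end{proof}

\begin{theorem}\label{thm-local}
Theorem \ref{intro-local} holds.
\end{theorem}

\begin{proof}
Put $J'=I+J$ in the first case of \eqref{eq-r} and $J'=Q+J$ in the second. The generators of $Q$ are part of a minimal generating set of $I$. So in both cases $J'=Q+(y_1,\dots,y_r)$, and $J'$ has order at least $v$ along $Q$. By Theorem \ref{thm-value} and the last assertion of Proposition \ref{prop-propagate},
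$$h_a(Q,J')\ge\rho\max\{\Psi_v(a),\,v^n\Lambda_{n,n+r}(a/v)\}\ge\rho\Psi_w(a).$$
The proposition now bounds the increment for $J'$. Enlarging the second ideal does not increase increments \cite[Lemma 3.4]{MZ}, so the same bound holds for $J$.

If $v=1$, $r\ge2$ and $2<a\le\tau_{n,n+r}$, Lemma \ref{lem-compare} gives $\Psi_w(a)\le\Lambda_{n,n+r}(a)$ for some $w\in(1,a)$. For $b\le1+n/2$, strict convexity gives $\HH_{b-w}-\HH_{a-w}<\HH_{b-1}-\HH_{a-1}$. So the new bound is strictly larger than \eqref{eq-MZ}.
\end{proof}

\section{Applications}

\subsection{$F$-thresholds in local rings}
If $J^M\subseteq I$, then $c^J(I)\ge c^J(J)/M$. We therefore state the result for a single ideal.

\begin{theorem}\label{thm-threshold}
Let $(R,\m)$ be a Noetherian local ring of dimension $n\ge2$ and characteristic $p>0$. Let $I$ be $\m$-primary with $\mu(I)\le m=n+r$, where $r\ge1$, and put $c=c^I(I)$.
\begin{enumerate}
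\item $\HH_c\ge\gamma_{n,m}$.
\item $c\ge\theta_w$ for every $w\in[1,n)$ with $\Psi_w(\theta_w)\le\gamma_{n,m}$.
\item If $n+2\le m<2^{n-1}$, then \textup{(ii)} applies to some $w>1$, and $\theta_w>\theta_1$. Otherwise $\theta_1=\tau_{n,m}$ is the infimum of $c^I(I)$ over all such pairs $(R,I)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm-value}, $\rho\gamma_{n,m}\le e_{HK}(I)=h_c(I,I)\le h_c(Q,Q)=\rho\HH_c$. This is (i).

For (ii), suppose $c<\theta_w$ and choose $a$ with $\max\{c,w\}<a<\theta_w$. Then $h_a(Q,I)=e_{HK}(I)\ge\rho\Psi_w(a)$. Proposition \ref{prop-propagate}, with $J'=I$ and $b=\theta_w$, gives $0\ge\Psi_w(\theta_w)-\Psi_w(a)$. This is impossible, since $\Psi_w$ is strictly increasing on $[0,\theta_w]$.

The first part of (iii) follows from Lemma \ref{lem-compare}, because $\max_s\Psi_w(s)$ is continuous in $w$. In the remaining cases $\Psi_1=\Lambda_{n,m}$ on $[0,\tau_{n,m}]$. So (ii) gives $c\ge\theta_1=\tau_{n,m}$, and Theorem \ref{thm-sharp} shows that this is the infimum.
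\end{proof}

\subsection{Colength, multiplicity and $F$-pure thresholds}

\begin{corollary}\label{cor-colength}
Let $I$ be an $\m$-primary ideal with $\mu(I)\le m$ in a Noetherian local ring $R$ of dimension $n\ge2$.
\begin{enumerate}
\item In positive characteristic, $e_{HK}(I)\ge\gamma_{n,m}e(I)$.
\item If $R$ is regular and contains a field, then $\lambda(R/I)\ge\gamma_{n,m}e(I)$.
\item If $R$ is regular and $F$-finite, then $\lambda(R/I)\operatorname{fpt}(I)^n\ge n^n\gamma_{n,m}$.
\end{enumerate}
Each constant is optimal in every characteristic to which the statement applies.
\end{corollary}

\begin{proof}
Part (i) is Theorem \ref{thm-value} for large $s$. It gives (ii) in positive characteristic, where $e_{HK}(I)=\lambda(R/I)$. In characteristic zero, use the reduction in the proof of \cite[Corollary 4.13]{MZ}. It produces an ideal in a power series ring of positive characteristic with the same colength and number of generators as $I$, and with multiplicity at least $e(I)$. Part (iii) follows from (ii) and the inequality $e(I)\operatorname{fpt}(I)^n\ge n^n$ of \cite[Proposition 4.5]{TW}.

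For optimality, the ideals $J_d$ of Corollary \ref{cor-generic} have colength $(\gamma_{n,m}+o(1))d^n$ and multiplicity $d^n$. In positive characteristic their $F$-pure threshold is $n/d$.
\end{proof}

\subsection{Large dimension}

\begin{corollary}\label{cor-large}
Fix $r\ge1$, put $m=n+r$ and let $n\to\infty$. Let $\xi_r$ be the largest zero of the $r$-th derivative of $e^{-y^2/2}$. There is a constant $C_r>0$ such that
$$\tau_{n,m}=\frac m2-\xi_r\sqrt{\frac m{12}}+o(\sqrt m),\qquad\gamma_{n,m}=(C_r+o(1))\,m^{-r/2}.$$
Every ideal as in Theorem \ref{thm-threshold} satisfies $c^I(I)\ge n/2-O(\sqrt{n\log n})$. On the other hand, there is an absolute constant $\varepsilon>0$ such that $\theta_1\le(\frac12-\varepsilon)n$ and $\Psi_1(\theta_1)\le e^{-2\varepsilon^2n}$ for $r\ge2$ and large $n$.
\end{corollary}

\begin{proof}
Put $\sigma=\sqrt{m/12}$. The function $\sigma F_{m,m}(m/2+\sigma y)$ has Fourier transform $(\sin u/u)^m$, where $u=\xi/2\sigma$. This tends to $e^{-\xi^2/2}$. It is bounded by $e^{-\xi^2/2}$ for $|u|\le\pi$ and by $|u|^{-m}$ elsewhere. Hence each derivative of the function converges uniformly to the corresponding derivative of the Gaussian density $\phi$.

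Now $F_{n,m}=F_{m,m}^{(r)}$ has exactly $r$ zeros in $(0,m)$, and $\phi^{(r)}$ has $r$ simple zeros, the smallest being $-\xi_r$. This gives the formula for $\tau_{n,m}$. Since $\gamma_{n,m}=F_{m,m}^{(r-1)}(\tau_{n,m})$, we also get $\sigma^r\gamma_{n,m}\to\phi^{(r-1)}(-\xi_r)>0$.

Hoeffding's inequality states that $\HH_{n/2-y}\le e^{-2y^2/n}$ for $y\ge0$. So Theorem \ref{thm-threshold}(i) gives
$$c^I(I)\ge\frac n2-\sqrt{\frac n2\log\frac1{\gamma_{n,m}}}=\frac n2-O(\sqrt{n\log n}).$$

Finally, let $r\ge2$. For $s\le\theta_1$ we have $F_{n,n}(s-1)\le F_{n,n}(s)/2$, so $\HH_{\theta_1-l}\le2^{-l}$ for integers $l\ge0$. By Cram\'er's theorem there is an absolute constant $C$ such that $\HH_{(1/2-2\varepsilon)n}\ge e^{-C\varepsilon^2n}$ for each small $\varepsilon>0$ and all large $n$. If $\theta_1>(\frac12-\varepsilon)n$, it follows that $e^{-C\varepsilon^2n}\le2^{-\lfloor\varepsilon n\rfloor}$. This is false for large $n$ once $C\varepsilon<\log2$. Thus $\theta_1\le(\frac12-\varepsilon)n$, and $\Psi_1(\theta_1)\le\HH_{\theta_1}\le e^{-2\varepsilon^2n}$.
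\end{proof}

\end{document}
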